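# A short proof of the blow-up threshold for the Robin $p$-Laplacian as $p\to1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Pietra, Oliva and Segura de León found the threshold that separates vanishing from blow-up, as $p\to1^+$, for the inhomogeneous Robin problem for the $p$-Laplacian. We give a one-page proof of their theorem, using Hölder's inequality, one truncation and Rellich's theorem. The proof gives more: above the threshold, blow-up always occurs on an *interior* set of positive Lebesgue measure, and its exponential rate is determined. In a separate section we give a short proof of their result on the limit problem, valid on every Lipschitz domain.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain with outer unit normal $\nu$. Let $f\in L^{N,\infty}(\Omega)$ and $g,\lambda\in L^\infty(\partial\Omega)$, with $\lambda\ge0$ not identically zero. Boundary integrals are taken with respect to $\mathcal H^{N-1}$. Put

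$$
L(v)=\int_\Omega fv+\int_{\partial\Omega}gv,\qquad
\|v\|_q=\Big(\int_\Omega|\nabla v|^q+\int_{\partial\Omega}\lambda|v|^q\Big)^{1/q}.
$$

Two standard facts underlie the problem. First, $\|\cdot\|_1$ is equivalent to the usual norm of $W^{1,1}(\Omega)$. Second, $L$ is bounded on $W^{1,1}(\Omega)$, by the trace theorem and the embedding $W^{1,1}(\Omega)\subset L^{\frac N{N-1},1}(\Omega)$ [1]. Hence

$$
M=\sup_{v\in W^{1,1}(\Omega)\setminus\{0\}}\frac{L(v)}{\|v\|_1}<\infty .
$$

Connectedness of $\Omega$ is used only for the norm equivalence. Everything below holds for a disconnected $\Omega$ if $\lambda\not\equiv0$ on the boundary of each component, which is necessary for $\|\cdot\|_1$ to be a norm.

For $p>1$, let $u_p\in W^{1,p}(\Omega)$ be the weak solution of

$$
-\Delta_pu_p=f\ \text{ in }\Omega,\qquad
|\nabla u_p|^{p-2}\nabla u_p\cdot\nu+\lambda|u_p|^{p-2}u_p=g\ \text{ on }\partial\Omega .
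$$

That is,

$$
\int_\Omega|\nabla u_p|^{p-2}\nabla u_p\cdot\nabla v+\int_{\partial\Omega}\lambda|u_p|^{p-2}u_p\,v=L(v)
\qquad\text{for all }v\in W^{1,p}(\Omega).\tag{1}
$$

**Theorem 1.** *Every sequence $p\to1^+$ has a subsequence along which the following holds.*

- (i) *If $M<1$, then $u_p\to0$ in $W^{1,1}(\Omega)$ and a.e. in $\Omega$.*
- (ii) *If $M=1$, then $u_p$ converges in $L^1(\Omega)$ and a.e. to a function $u\in BV(\Omega)$. In particular, $u$ is finite a.e.*
- (iii) *If $M>1$, then $|u_p|\to\infty$ on a subset of $\Omega$ of positive Lebesgue measure.*

### Previous results

For the Dirichlet problem, the vanishing/blow-up phenomenon was found by Kawohl [8] for $f\equiv1$ and extended by Cicalese and Trombetti [6]. The sharp threshold is due to Mercaldo, Segura de León and Trombetti [10, 11]. The Neumann problem was treated by Mercaldo, Rossi, Segura de León and Trombetti [9].

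For the Robin problem, the result is the main theorem of Della Pietra, Oliva and Segura de León [7, Theorem 3.1]. Their conclusion in case (iii) is weaker than ours: $|u_p|$ blows up *either* on a subset of $\Omega$ of positive Lebesgue measure *or* on a subset of $\partial\Omega$ of positive $\mathcal H^{N-1}$ measure.

The only earlier proof known to me is the one in [7], which follows the method of [11]. Cases (i) and (ii) come from an energy estimate. Case (iii) occupies Lemmas 3.5–3.7 and Proposition A.2 of [7], and has four stages.

1. Limits $\mathbf z$ and $\beta$ of the interior and boundary fluxes are extracted, weakly in every $L^s$, by diagonal arguments.
2. Letting $s\to\infty$, these limits are shown to be bounded, with the larger of their sup norms equal to $M$.
3. The construction is repeated at every truncation level $k$, giving limits $\mathbf z_k$ and $\beta_k$.
4. An a.e. limit $u$ is obtained as in [11], and $\mathbf z_k,\beta_k$ are identified with the restrictions of $\mathbf z,\beta$ to $\{|u|<k\}$. On $\partial\Omega$ this requires convergence of the traces, which does not follow from a.e. convergence in $\Omega$ alone.

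### What is new

Section 2 is a complete proof of Theorem 1. It keeps the elementary energy and truncation estimates of [7], and replaces the four stages above by a single inequality, (5), which is then applied to the solution itself. It needs no limit fluxes, weak convergence, diagonal argument or compactness of traces. It also removes the boundary alternative from (iii).

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 shows that $|u_p|^{p-1}$ converges, along a subsequence, to a function whose essential supremum is exactly $M$. Section 4 shows that for $M\le1$ the limit of $u_p$ solves the $1$-Laplace problem on every Lipschitz domain. In [7, Section 4] this is proved when $\partial\Omega$ is $C^1$ or $|g|\le\lambda$.

The idea of measuring solutions on the scale $|u_p|^{p-1}$ is familiar from Moser's work on inverse mean curvature flow [13] and from Bueno and Ercole's work on the $p$-torsion function [5].

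## 2. Proof of Theorem 1

Write $p'=p/(p-1)$ and $T_k(s)=\max\{-k,\min\{s,k\}\}$, and set

$$
a_p=\|u_p\|_p,\qquad \Lambda=|\Omega|+\int_{\partial\Omega}\lambda,\qquad K=\int_\Omega|f|+\int_{\partial\Omega}|g| .
$$

We use Hölder's inequality on $\Omega\cup\partial\Omega$, with the measure equal to $dx$ on $\Omega$ and to $\lambda\,d\mathcal H^{N-1}$ on $\partial\Omega$. It gives $\|v\|_1\le\Lambda^{1/p'}\|v\|_p$.

### Cases (i) and (ii)

Taking $v=u_p$ in (1) gives $a_p^p=L(u_p)\le M\|u_p\|_1\le M\Lambda^{1/p'}a_p$. Hence, for any value of $M$,

$$
a_p^{p-1}\le M\Lambda^{1/p'},\qquad \|u_p\|_1\le\Lambda M^{1/(p-1)} .\tag{2}
$$

If $M<1$, then $u_p\to0$ in $W^{1,1}(\Omega)$, and so a.e. along a subsequence. If $M=1$, then $u_p$ is bounded in $W^{1,1}(\Omega)$. By Rellich's theorem a subsequence converges in $L^1(\Omega)$ and a.e., and the gradient bound puts the limit in $BV(\Omega)$.

### Case (iii)

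We prove the following claim. Any choice of $t\in(1,M)$ then gives (iii).

**Claim.** *Let $0<t<M$. Every sequence $p\to1^+$ has a subsequence along which $\liminf|u_p|^{p-1}\ge t$ on a subset of $\Omega$ of positive measure.*

**Step 1: truncate.** Put

$$
k_p=t^{1/(p-1)},\qquad \psi_p=T_1(u_p/k_p),\qquad B_p=\{x\in\Omega:|u_p(x)|\ge k_p\}.
$$

Take $v=T_{k_p}(u_p)$ in (1) and drop the nonnegative boundary term on the left:

$$
\int_{\Omega\setminus B_p}|\nabla u_p|^p\le Kk_p .\tag{3}
$$

Equivalently, $\int_\Omega|\nabla\psi_p|^p\le K/t$. Since $|\psi_p|\le1$ and $|\nabla\psi_p|\le1+|\nabla\psi_p|^p$, the functions $\psi_p$ are bounded in $W^{1,1}(\Omega)$. By Rellich's theorem and (2), we may pass to a subsequence with

$$
\psi_p\to\psi\ \text{ a.e. in }\Omega,\qquad a_p^{p-1}\to m\in[0,\infty).
$$

Almost everywhere on $\{\psi\ne0\}$ we have $|u_p|^{p-1}\ge t|\psi_p|^{p-1}\to t$. So the Claim holds unless $\psi=0$ a.e.

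Suppose, for a contradiction, that $\psi=0$ a.e. Since $|\psi_p|=1$ on $B_p$, we have $\chi_{B_p}\to0$ a.e.

**Step 2: improve the bound on $L$.** Let $v\in C^\infty(\overline\Omega)$. In (1), apply Hölder's inequality separately on $\Omega\setminus B_p$, using (3), and on $B_p\cup\partial\Omega$:

$$
L(v)\le (Kk_p)^{1/p'}\Big(\int_\Omega|\nabla v|^p\Big)^{1/p}
+a_p^{p-1}\Big(\int_{B_p}|\nabla v|^p+\int_{\partial\Omega}\lambda|v|^p\Big)^{1/p}.\tag{4}
$$

Here $(Kk_p)^{1/p'}=K^{1/p'}t^{1/p}\to t$ and $|B_p|\to0$. Since $v$ and $\nabla v$ are bounded, letting $p\to1$ gives

$$
L(v)\le t\int_\Omega|\nabla v|+m\int_{\partial\Omega}\lambda|v| .\tag{5}
$$

By density, (5) holds for all $v\in W^{1,1}(\Omega)$. In particular $M\le\max\{t,m\}$. As $t<M$, it follows that $m>t$.

**Step 3: apply the bound to the solution.** For $p$ near $1$ we have $a_p>0$. Put $v_p=u_p/a_p$, so that

$$
L(v_p)=a_p^{p-1}\to m,\qquad \|v_p\|_1\le\Lambda^{1/p'}\to1 .
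$$

Inequality (5) with $v=v_p$ gives

$$
(m-t)\int_\Omega|\nabla v_p|\le m\|v_p\|_1-L(v_p)\le m\Lambda^{1/p'}-a_p^{p-1}\longrightarrow0 .
$$

Thus $\nabla v_p\to0$ in $L^1$. On $\Omega\setminus B_p$ we have

$$
|v_p|\le k_p/a_p=\big(t/a_p^{p-1}\big)^{1/(p-1)}\longrightarrow0,
$$

because $t<m$. Since $\chi_{B_p}\to0$ a.e., this shows that $v_p\to0$ a.e. As $v_p$ is bounded in $W^{1,1}(\Omega)$, Rellich's theorem gives $v_p\to0$ in $L^1(\Omega)$.

Therefore $v_p\to0$ in $W^{1,1}(\Omega)$, and $m=\lim L(v_p)=0$. This contradicts $m>t>0$, and proves the Claim and Theorem 1. $\qquad\blacksquare$

## 3. Supplement: the exact exponential rate

**Corollary 2.** *For any value of $M$, every sequence $p\to1^+$ has a subsequence along which*

$$
u_p\to u\quad\text{and}\quad|u_p|^{p-1}\to w\qquad\text{a.e. in }\Omega,
$$

*where $u$ takes values in $[-\infty,\infty]$ and $\|w\|_{L^\infty(\Omega)}=M$.*

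*Proof.* Estimate (3) holds at any positive truncation level. So the functions $T_k(u_p)$, for each $k\in\mathbb N$, and $\psi_p^t=T_1(t^{-1/(p-1)}u_p)$, for each rational $t>0$, are bounded in $W^{1,1}(\Omega)$. Choose a diagonal subsequence along which all of them converge a.e., and let $\psi^t=\lim\psi^t_p$.

Convergence of all the truncations $T_k(u_p)$ gives the a.e. limit $u$.

Where $\psi^t\ne0$ we have $\liminf|u_p|^{p-1}\ge t$, and where $\psi^t=0$ we have $\limsup|u_p|^{p-1}\le t$. Thus, at almost every point, no rational number lies strictly between the lower and upper limits. Hence the limit $w$ exists a.e.

For rational $t>M$, (2) gives $\int_\Omega|\psi^t_p|\le C(M/t)^{1/(p-1)}\to0$. So $\psi^t=0$ a.e., and therefore $w\le M$ a.e. Finally, the Claim, applied to the chosen subsequence, gives $\|w\|_{L^\infty(\Omega)}\ge t$ for every $t\in(0,M)$. $\qquad\blacksquare$

## 4. Supplement: the limit problem on Lipschitz domains

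This section uses the basic theory of $BV$ functions [2] and Anzellotti's pairing, which enters the definition of a solution. For $\mathbf z\in L^\infty(\Omega;\mathbb R^N)$ with $\operatorname{div}\mathbf z\in L^1(\Omega)$, and $v\in BV(\Omega)$ with $v\operatorname{div}\mathbf z\in L^1(\Omega)$, the pairing is the distribution

$$
\langle(\mathbf z,Dv),\varphi\rangle=-\int_\Omega v\varphi\operatorname{div}\mathbf z-\int_\Omega v\,\mathbf z\cdot\nabla\varphi .
$$

Anzellotti [3, Section 1] proved the following for bounded Lipschitz $\Omega$. Such a field has a normal trace $[\mathbf z,\nu]\in L^\infty(\partial\Omega)$ with $|[\mathbf z,\nu]|\le\|\mathbf z\|_{L^\infty}$. For $v\in BV(\Omega)\cap L^\infty(\Omega)$, the pairing is a measure with $|(\mathbf z,Dv)|\le\|\mathbf z\|_{L^\infty}|Dv|$, and

$$
\int_\Omega v\operatorname{div}\mathbf z+\int_\Omega(\mathbf z,Dv)=\int_{\partial\Omega}[\mathbf z,\nu]\,v .\tag{6}
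$$

Set $\operatorname{sign}0=[-1,1]$.

**Theorem 3.** *Let $M\le1$, and let $u\in BV(\Omega)$ be the $L^1$ limit of $u_p$ along a sequence $p\to1^+$. Then $u$ solves the limit problem in the sense of [7, Definition 4.1]. That is, there are measurable $\mathbf z:\Omega\to\mathbb R^N$ and $\beta:\partial\Omega\to\mathbb R$, with $|\mathbf z|\le1$ and $|\beta|\le1$, such that*

$$
-\operatorname{div}\mathbf z=f,\qquad(\mathbf z,Du)=|Du|\qquad\text{in }\Omega,
$$

$$
[\mathbf z,\nu]+\lambda\beta=g,\qquad\lambda\beta-g\in T_1(\lambda\operatorname{sign}u-g)\qquad\text{a.e. on }\partial\Omega .
$$

The $C^1$ hypothesis in [7] comes from Modica's semicontinuity theorem [12]. We avoid that theorem by keeping the weak limit of the traces as a separate unknown. This device is the "outer trace" of Souček [14]; see also [4].

*Proof.* **The fields.** The map $v\mapsto(\nabla v,v|_{\partial\Omega})$ embeds $(W^{1,1}(\Omega),\|\cdot\|_1)$ isometrically in $L^1(\Omega;\mathbb R^N)\times L^1(\partial\Omega,\lambda\,d\mathcal H^{N-1})$ with the sum norm. Since $M\le1$, the Hahn–Banach theorem gives $\mathbf z$ and $\beta$ with $|\mathbf z|\le1$, $|\beta|\le1$ and

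$$
L(v)=\int_\Omega\mathbf z\cdot\nabla v+\int_{\partial\Omega}\lambda\beta v\qquad\text{for all }v\in W^{1,1}(\Omega).
$$

We set $\beta=0$ where $\lambda=0$. Taking $v\in C_c^\infty(\Omega)$ gives $-\operatorname{div}\mathbf z=f$. Taking $v\in C^\infty(\overline\Omega)$ and using (6) gives $h:=[\mathbf z,\nu]=g-\lambda\beta$. Note that $|h|\le1$.

**Passing to the limit.** Fix $k>0$, and now write $v_p=T_k(u_p)$ and $v=T_k(u)$. Along a subsequence, $v_p\to v$ a.e. in $\Omega$, and the traces of $v_p$ converge weakly-$*$ in $L^\infty(\partial\Omega)$ to some $\gamma$. Testing (1) with $v_p$ gives $\|v_p\|_p^p\le L(v_p)$. By Young's inequality,

$$
\|v_p\|_1\le L(v_p)+\Lambda/p' .\tag{7}
$$

For $F\in C^1_c(\mathbb R^N;\mathbb R^N)$, the Gauss–Green formula gives

$$
\int_\Omega F\cdot\nabla v_p=-\int_\Omega v_p\operatorname{div}F+\int_{\partial\Omega}v_pF\cdot\nu
\ \longrightarrow\ \int_\Omega F\cdot Dv+\int_{\partial\Omega}(\gamma-v)F\cdot\nu .
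$$

The two measures on the right are mutually singular. Taking the supremum over $|F|\le1$, we get

$$
\liminf\int_\Omega|\nabla v_p|\ge\int_\Omega|Dv|+\int_{\partial\Omega}|\gamma-v| .
$$

Also $\liminf\int_{\partial\Omega}\lambda|v_p|\ge\int_{\partial\Omega}\lambda|\gamma|$. So (7), followed by (6), gives

$$
\begin{aligned}
\int_\Omega|Dv|+\int_{\partial\Omega}|\gamma-v|+\int_{\partial\Omega}\lambda|\gamma|
&\le\int_\Omega fv+\int_{\partial\Omega}g\gamma\\
&=\int_\Omega(\mathbf z,Dv)+\int_{\partial\Omega}h(\gamma-v)+\int_{\partial\Omega}\lambda\beta\gamma .
\end{aligned}
$$

Each integrand in the last line is at most the corresponding one on the left. Hence all three are equalities:

$$
(\mathbf z,Dv)=|Dv|,\qquad h(\gamma-v)=|\gamma-v|,\qquad\lambda\beta\gamma=\lambda|\gamma| .\tag{8}
$$

**The interior condition.** The field $\mathbf z$ does not depend on $k$, so we may let $k\to\infty$ in the first identity of (8). We have $fu\in L^1(\Omega)$, because $BV(\Omega)\subset L^{\frac N{N-1},1}(\Omega)$. So $(\mathbf z,DT_k(u))\to(\mathbf z,Du)$ as distributions, by dominated convergence. Also $|DT_k(u)|\to|Du|$, by lower semicontinuity and the bound $|DT_k(u)|\le|Du|$. Thus $(\mathbf z,Du)=|Du|$.

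**The boundary condition.** Use (8) with $k=1$. The trace of $v$ is $T_1$ of the trace of $u$, so the two traces have the same sign. Since $|h|\le1$, we have $\lambda\beta-g=T_1(\lambda\beta-g)$. This is the required inclusion at points where $u=0$. At almost every other boundary point, put $s=\operatorname{sign}u\in\{\pm1\}$.

- If $s\gamma>0$, the third identity in (8) gives $\lambda\beta=\lambda s$. Hence $\lambda\beta-g=T_1(\lambda s-g)$.
- If $s\gamma\le0$, then $s(\gamma-v)<0$, and the second identity gives $h=-s$. Then $s(\lambda s-g)\ge s(\lambda\beta-g)=1$. Hence $T_1(\lambda s-g)=s=\lambda\beta-g$. $\qquad\blacksquare$
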